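# The Optimal Cost of Certifying the Basin Stability Bound of a Dynamical System

Claude

*Autonomous unpublished manuscript*

**Abstract.** The basin stability bound is the smallest perturbation size at which the fraction of states that fail to return to an attractor exceeds a tolerance $q$. Existing estimates rest on separate confidence intervals at each distance, which do not give a valid interval for the bound itself. We construct an interval with guaranteed finite-sample coverage for every basin, including fractal ones, and prove that its cost is optimal. Let $L$ be the logarithm of the ratio of the largest to the smallest volume examined. Confidence $1-\alpha$ and resolution $\epsilon$ in the tolerance take $\Theta(Lq\epsilon^{-2}\log(1/\alpha))$ trajectories. At high precision the optimal number is $(1+o(1))(2+L)\,q(1-q)\,\epsilon^{-2}\log(1/\alpha)$. For large $L$, this is half of what sample reuse spends on pointwise intervals alone. To certify the bound, sample reuse needs order $L\log L$ trajectories, as does every non-adaptive scheme. The lower bounds hold for smooth flows, even when whole trajectories are observed.

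## 1 Introduction

A multistable system can be knocked out of its desirable state by a finite perturbation, and linear stability does not say how large that perturbation must be. Basin stability [1] gives the probability of recovery within a prescribed region. The distance to the basin boundary [2] gives the smallest fatal perturbation. Both are estimated numerically; see [3] for a recent treatment.

Alvares and Banerjee [4] combined these ideas in the basin stability bound, the first distance at which basin stability drops below a tolerance $t$. They estimate it by moving inwards through nested balls, reusing samples, and forming a Clopper–Pearson interval in each ball.

The same problem occurs in robust control, where the bound is the radius at which the robustness function of Barmish, Lagoa and Tempo [5] falls below $t$. The best general method known to us is the sample reuse of Chen, Zhou and Aravena [6, 7]. It supplies $n$ samples at every radius for an expected cost of at most $n(1+L)$. Bisection [8] applies when the tolerance is crossed only once, which a convoluted basin need not respect. These methods control the error at one radius at a time. They neither guarantee coverage of the first crossing nor determine the cost of such a guarantee.

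In this paper we do both. If $n_*$ samples give the required precision at one radius, then a certified interval for the first crossing costs asymptotically

$$n_*\,(1+L/2),$$

and no method does better. There is no multiple-testing penalty, and the coefficient of $L$ is half that of sample reuse.

Several ingredients come from earlier work. Two-stage estimates with prescribed variance are due to Birnbaum and Healy [9]; we prove an exponential bound for one. Integral relations between ball averages and radial averages appear in [10]. Feige et al. [11] removed a logarithmic factor by adaptive retesting when computing the OR of noisy bits. Zhu et al. [12, 13] found the sharp constant for that problem and gave a $\chi^2$ argument for non-adaptive queries, which we adapt. Our problem differs because the balls overlap, the variance in each shell is unknown, and the first crossing has to be located.

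Section 2 states the problem and the procedure. Section 3 gives the results, section 4 discusses high-dimensional basins, and section 5 concludes. The proofs are in the appendices.

## 2 Basin stability bound

### 2.1 Definition

Let $\mathcal A$ be an attractor with measurable basin $\mathcal B$. Let $\mu$ be the measure describing perturbations, on the phase space or on a slice of it. Write $V(d)$ for the measure of the ball $\{x:\operatorname{dist}(x,\mathcal A)<d\}$. We assume that $V$ is continuous and strictly increasing with $V(0)=0$, and that $\mu$ can be sampled in any ball or shell. As in [4], one trajectory decides whether its initial state lies in $\mathcal B$. A state outside $\mathcal B$ is said to *fail*.

Fix distances $0<d_{\min}<d_{\max}$ and label the balls by

$$u=\log\frac{V(d)}{V(d_{\min})}\in[0,L],\qquad L=\log\frac{V(d_{\max})}{V(d_{\min})}.$$

Let $F(u)$ be the failing fraction of ball $u$, which is one minus its basin stability. If $f$ is the failing fraction of the shell between $u$ and $u+h$, then

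$$F(u+h)=e^{-h}F(u)+(1-e^{-h})f. \tag{1}$$

Hence $F$ is 1-Lipschitz. It need not be monotone. Define

$$\tau(p)=\inf\{u\in[0,L]:F(u)>p\},\qquad b(p)=\min\{\tau(p),L\},$$

with $\inf\emptyset=\infty$. For $q=1-t$, the distance corresponding to $b(q)$ is the basin stability bound on $[d_{\min},d_{\max}]$. It equals the bound of [4] whenever the tolerance is respected below $d_{\min}$, for example when a local Lyapunov function shows that the innermost ball lies in $\mathcal B$.

A procedure chooses initial states, possibly adaptively, and returns $\hat b^-,\hat b^+\in[0,L]$. We call it **certified** if, for every basin,

$$\mathbb P\big(\hat b^-\le b(q)\le \hat b^+\big)\ge1-\alpha, \tag{2}$$

$$\mathbb P\big(\hat b^-\ge b(q-\epsilon)\ \text{ and }\ \hat b^+\le b(q+\epsilon)\big)\ge1-\beta. \tag{3}$$

Condition (2) is coverage. Condition (3) requires the interval to be no wider than the effect of changing the tolerance by $\pm\epsilon$. Throughout,

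$$L\ge1,\qquad 0<2\epsilon\le q<\tfrac12,\qquad 0<\alpha\le\beta\le\tfrac14 .$$

The *cost* of a procedure is the supremum, over basins, of its expected number of trajectories. Let $Q$ be the infimum of the cost over certified procedures.

### 2.2 Numerical computation

Choose $\eta\in(0,1/10]$ and put $\Delta_1=(1-2\eta)\epsilon$ and $\Delta_2=2\eta\epsilon$. The lower endpoint uses the threshold $\theta^-=q-\Delta_1$. The upper threshold $\theta^+$, a retest allowance $c$ and an exponent $\ell$ are set in one of two ways.

| Setting | $\theta^+$ | $c$ | $\ell$ |
|---|---|---|---|
| A | $q+\Delta_1$ | $0$ | $\max\{\log\frac{24}{\eta^3\alpha},\ \eta^{-2}\log\frac{24}{\eta^3\beta}\}$ |
| B | $q+\Delta_2$ | $\lceil2\eta^{-2}\rceil$ | $\max\{\log\frac{24}{\eta^3\alpha},\ 2\eta^{-2}\log\frac{24}{\eta^3}\}$ |

Divide $[0,L]$ into $I=\lceil\eta L\rceil$ blocks of length $T=L/I$. Divide each block into $J=\lceil T\ell/\epsilon\rceil$ shells of thickness $h=T/J$. Then

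$$1\le T\le 1/\eta,\qquad \epsilon/2\le h\ell\le\epsilon,\qquad h\le\eta\epsilon .$$

Put $r=e^{-h}$, $M=\lceil2/h\rceil$ and

$$m=\left\lceil\frac{e^{\eta}(1+\sqrt\epsilon)}{1-3\eta}\,\frac{\sqrt{h\ell}}{\epsilon}\right\rceil,\qquad \nu=m(M+J)q(1-q),\qquad \kappa=(1+\eta)\nu+\ell/\eta .$$

**Probes.** A probe estimates the failing fraction of a region from fresh independent samples. One of the following two kinds is used throughout a run.

- A *two-stage probe* draws $m$ pairs of states. Let $K$ be the number of pairs in which the first state fails and the second does not. The probe then draws $m(K+1)$ new states and returns their failing fraction.
- A *plain probe* returns the failing fraction of $\lceil16qm^2\rceil$ states.

**Sweeps.** Consider a block with grid points $u_j=u_0+jh$, $0\le j\le J$. Let $\hat F_0$ be the average of $M$ probes of the ball $u_0$. For $j\ge 1$, let $\hat f_j$ be one probe of the shell between $u_{j-1}$ and $u_j$, and set

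$$\hat F_j=r\hat F_{j-1}+(1-r)\hat f_j . \tag{4}$$

With two-stage probes, the sweep is abandoned as soon as the sum of its counts $K$ exceeds $\kappa$, before that probe's second stage. The current and all later $\hat F_j$ are then set to $\infty$.

For a threshold $\theta$, the *alarm* $R$ of the sweep is the first $u_j$ with $\hat F_j\ge\theta$. If there is none, $R=\infty$.

**Search.** Set a counter $s=0$ and visit the blocks $i=1,\dots,I$ in turn.

1. Run one sweep of block $i$.
2. If the median of the alarms from block $i$ is $\infty$, move to the next block.
3. Otherwise, if $s+1\le\eta i+c$, run two more sweeps of block $i$, increase $s$ by one, and return to step 2.
4. Otherwise, stop and output that median.

If all blocks are passed, output $\infty$. The counter is never reset.

Run the search with $\theta^-$ and with $\theta^+$, sharing the first sweep of each block. The two outputs, truncated at $L$, are $\hat b^-$ and $\hat b^+$.

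## 3 Results

### 3.1 The cost of a certified interval

**Theorem 1.**

(a) *There are absolute constants $c_1,c_2>0$ such that*

$$c_1\,\frac{Lq\log(1/\alpha)}{\epsilon^2}\le Q\le c_2\,\frac{Lq\log(1/\alpha)}{\epsilon^2}.$$

(b) *Suppose that $\epsilon/q^2\to0$ and $\beta\to0$, and that either $L\to\infty$ or $\log\beta/\log\alpha\to0$. Then*

$$Q=(1+o(1))\,(2+L)\,\frac{q(1-q)\log(1/\alpha)}{\epsilon^2}.$$

No relation between $L$ and the other parameters is required. The theorem follows from the next two results, which are not asymptotic. Below, $C$ denotes an absolute constant.

**Theorem 2.** *The procedure of section 2.2 is certified in both settings and with both kinds of probe. With two-stage probes, every run uses at most*

$$\Big(1+C\eta+\frac{C\sqrt\epsilon}{\eta q}\Big)\Big(2+L+\frac{Cc}{\eta}\Big)\frac{q(1-q)\,\ell}{\epsilon^2} \tag{5}$$

*trajectories. With plain probes, setting B and $\eta=1/10$, every run uses at most $CLq\epsilon^{-2}\log(1/\alpha)$ trajectories.*

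Write $\operatorname{kl}(p,p')$ for the relative entropy of Bernoulli$(p)$ with respect to Bernoulli$(p')$.

**Theorem 3.** *Put $v=(q-\epsilon)(1-q+\epsilon)$. Every certified procedure has cost at least*

$$(2+L)\,\frac{v\operatorname{kl}(1-\beta,\alpha)}{\epsilon^2}. \tag{6}$$

*If its initial states are chosen without reference to the outcomes, its cost is also at least*

$$\frac{v\,\lfloor L\rfloor\log(\lfloor L\rfloor/4)}{16\,\epsilon^2}. \tag{7}$$

*For perturbations in an $N$-dimensional slice, both bounds remain true for $C^\infty$ flows on $\mathbb R^{N+2}$ with a hyperbolic sink. This is so even if each simulation reveals the whole trajectory and the vector field along it.*

*Proof of Theorem 1.* We have $v\ge q/4$ and

$$\operatorname{kl}(1-\beta,\alpha)\ge(1-\beta)\log(1/\alpha)-\log2\ge\tfrac14\log(1/\alpha).$$

With (6), this gives both lower bounds. Plain probes give the upper bound in (a).

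For (b), fix $\eta$. Use setting B if $L\to\infty$, and setting A if $\log\beta/\log\alpha\to0$. In either case $\ell/\log(1/\alpha)\to1$ and $c/(\eta L)\to0$. Thus (5) is at most $1+C\eta+o(1)$ times the stated value. Now let $\eta\to0$. ∎

### 3.2 Comparison with sample reuse

**Coverage.** The inward scan of [4, appendix] ends at the first distance where all $n$ samples return. This can destroy coverage. Take uniform perturbations in 40 dimensions, with $t=0.95$ and $n=300$. Let the failing set be the shell $d_{\max}/4\le|x|\le d_{\max}/2$, so that the true bound is below $d_{\max}/2$. With probability at least $1-300\cdot2^{-40}$, every sample at $d_{\max}$ returns. Both ends of the reported interval are then $d_{\max}$.

**Order of the cost.** Completing the scan is not enough. Sample reuse chooses its states without reference to the outcomes and has expected size at most $n(1+L)$ [7, Theorem 1]. By (7), for large $L$, any certified rule based on those data needs $n$ of order at least $q\epsilon^{-2}\log L$. At fixed $\alpha$, the present procedure is therefore cheaper by an unbounded factor of order at least $\log L$.

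**The constant.** To leading order, a binomial interval of level $1-\alpha$ and half-width $\epsilon$ near $q$ needs

$$n_*=2q(1-q)\,\epsilon^{-2}\log(1/\alpha)$$

samples. On a fine grid, sample reuse spends about $n_*(1+L)$ to supply these pointwise intervals [7, Theorem 4]. Theorem 1(b) gives the full guarantee for $n_*(1+L/2)$.

The saving arises because the squares of the exponential weights in (4) sum to about $h/2$, whereas an equal-weight average of $1/h$ shells gives $h$. Two-stage probes preserve this saving when failures are spread unevenly over the shells.

## 4 Application to high-dimensional basins

Two perturbation densities around a point attractor in $N$ dimensions are considered in [4].

For the uniform density, $L=N\log(d_{\max}/d_{\min})$. The optimal cost is then linear in the dimension, and no choice of sampling distribution removes this dependence. In particular, transforming radially sampled data into the uniform-density curve, as proposed in [10], cannot certify the first crossing at a cost independent of $N$.

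For the density with uniformly distributed distance, $L=\log(d_{\max}/d_{\min})$. The cost of estimation does not depend on $N$, as argued in [4]. Theorem 1 shows that this remains true for a certified interval.

For both densities the cost diverges as $d_{\min}\to0$, so some inner cut-off is necessary.

## 5 Conclusion

We have given a valid confidence interval for the basin stability bound and determined its minimax cost, up to absolute constants in general and with the exact leading constant at high precision. The proofs use only the nesting of the regions, so the results also apply to the first crossing of the robustness function in control.

The constants in the finite-sample procedure have not been tuned, and we report no simulations. The factor of two is an asymptotic gain and is not claimed for samples of a few hundred points.

## Appendix A: Proof of Theorem 2

We use two standard facts [14, chapter 2]. First, if $\log\mathbb Ee^{\lambda Z}\le w\lambda^2/(2(1-a\lambda))$ for $0<\lambda<1/a$, then the Chernoff bound gives

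$$\mathbb P\big(Z\ge\sqrt{2wy}+ay\big)\le e^{-y}. \tag{8}$$

Second, the hypothesis holds for a sum of independent centred variables bounded in absolute value by $3a$, with total variance at most $w$. This is Bernstein's inequality.

### A.1 One probe

**Lemma 1.** *A two-stage probe $\hat f$ of a region with failing fraction $f$ is unbiased, and*

$$\log\mathbb E\,e^{\lambda m(\hat f-f)}\le\frac{\lambda^2}{2(1-|\lambda|)}\qquad(|\lambda|<1).$$

*Proof.* Given $K$, the estimate is a sample mean, so it is unbiased. Put $\sigma^2=f(1-f)$, and assume $\sigma>0$, since otherwise $\hat f=f$. Then $K\sim\mathrm{Bin}(m,\sigma^2)$. Bernstein's bound gives

$$\mathbb E\big[e^{\lambda m(\hat f-f)}\mid K\big]\le e^{\vartheta Z},\qquad Z=\frac{m\sigma^2}{K+1},\qquad \vartheta=\frac{\lambda^2}{2(1-|\lambda|/3)}<1 .$$

For each integer $k\ge1$,

$$\mathbb E\frac1{(K+1)\cdots(K+k)}=\frac{m!\;\mathbb P\big(\mathrm{Bin}(m+k,\sigma^2)\ge k\big)}{(m+k)!\,\sigma^{2k}}\le(m\sigma^2)^{-k}.$$

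Since $(K+1)\cdots(K+k)\le k!\,(K+1)^k$, it follows that $\mathbb EZ^k\le k!$. Hence $\mathbb Ee^{\vartheta Z}\le1/(1-\vartheta)$. Finally,

$$-\log(1-\vartheta)\le\frac{\vartheta}{1-\vartheta}\le\frac{\lambda^2}{2(1-|\lambda|)}.\qquad∎$$

### A.2 One sweep

Put $\ell_1=\ell$, $\ell_2=\eta^2\ell$ and $p_k=2\eta^{-2}e^{-\ell_k}$.

**Lemma 2.** *For $k\in\{1,2\}$, the alarm $R$ with threshold $\theta$ satisfies the following.*

(i) *If $\theta-\Delta_k\le q$, then $\mathbb P(R<\tau(\theta-\Delta_k))\le p_k$.*

(ii) *If $\theta+\Delta_k\le q+\epsilon$ and $\tau(\theta+\Delta_k)$ lies in the block, then $\mathbb P(R>\tau(\theta+\Delta_k))\le p_k$.*

*Proof.* Write $F_j=F(u_j)$, and let $f_j$ be the failing fraction of shell $j$. Let $E_j$ be the value that $\hat F_j-F_j$ would take if the sweep were never abandoned. Put

$$z_k=(1+\sqrt\epsilon)\sqrt{h\ell_k}/m .$$

The definition of $m$ and the bound $h\le\eta\epsilon$ give

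$$e^\eta z_k\le\Delta_k-h. \tag{9}$$

We treat two-stage probes first.

*Deviations.* By (1) and (4), $E_j$ is a weighted sum of independent probe errors. Each weight is at most $h$. The squared weights sum to

$$\frac{r^{2j}}M+(1-r^{2j})\frac{1-r}{1+r}\le\frac h2,$$

because $(1-r)/(1+r)=\tanh(h/2)$. By Lemma 1, (8) applies to $\pm E_j$ with $w=h/(2m^2)$ and $a=h/m$. Since $h\ell_k\le\epsilon$,

$$\mathbb P(\pm E_j\ge z_k)\le e^{-\ell_k}. \tag{10}$$

Group the indices with $u_j<\tau(q)$ by the value of $\lfloor jh/\eta\rfloor$. There are at most $\eta^{-2}+1$ groups. In a group with last index $j'$, the sequence $r^{j'-j}E_j$ is a martingale ending at $E_{j'}$, and $r^{j'-j}\ge e^{-\eta}$. Doob's inequality extends the Chernoff bound behind (10) to the maximum of this martingale. Therefore

$$\mathbb P\big(E_j\ge e^\eta z_k\text{ for some }u_j<\tau(q)\big)\le(\eta^{-2}+1)e^{-\ell_k}. \tag{11}$$

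*Abandonment.* Let $j$ be the last index with $u_j<\tau(q)$. If there is none, (i) is trivial. Put $D_i=F_i-q$, which is non-positive for $i\le j$. Equation (1) gives

$$MD_0+\sum_{i=1}^j(f_i-q)=\Big(M-\frac r{1-r}\Big)D_0+\frac r{1-r}D_j+\sum_{i=1}^jD_i\le0,$$

since $M\ge1/h\ge r/(1-r)$. Also,

$$f(1-f)\le q(1-q)+(1-2q)(f-q),\qquad 1-2q>0.$$

The sum of the counts $K$ up to index $j$ therefore has mean at most $\nu$. It is a sum of independent Bernoulli variables, and $\kappa\ge\nu+\sqrt{2\nu\ell}+\ell/3$. So it exceeds $\kappa$ with probability at most $e^{-\ell}$.

*Part (i).* Suppose $R=u_j<\tau(\theta-\Delta_k)$. Then $u_j<\tau(q)$ and $F_j\le\theta-\Delta_k$. Either the sweep was abandoned by index $j$, or $E_j\ge\Delta_k$. By (9) and (11), the total probability is at most $(\eta^{-2}+2)e^{-\ell_k}\le p_k$.

*Part (ii).* Let $j$ be the last index with $u_j\le\tau(\theta+\Delta_k)$. The Lipschitz property gives $F_j\ge\theta+\Delta_k-h$. A later alarm requires $\hat F_j<\theta$, and hence $E_j<-z_k$ by (9). Apply (10).

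*Plain probes.* There is no abandonment. Put $n_0=\lceil16qm^2\rceil$. Now $E_j$ is a sum of independent centred terms bounded by $h/n_0$, with total variance at most $hF_j/n_0$. If $F_j\le2q$, the deviation in (8) at $y=\ell_k$ is at most

$$\frac{\sqrt{h\ell_k}}{2m}+\frac{h\ell_k}{48qm^2}\le z_k,$$

because $\sqrt{h\ell}/m\le\epsilon\le q$. So (10) holds at such indices.

Every index used above has $F_j\le q+\epsilon\le 2q$, except possibly in (ii) when $\tau(\theta+\Delta_k)=0$. In that case $\hat F_0$ is a binomial proportion, and $\mathbb P(\hat F_0<\theta)$ decreases with $F_0$. It therefore suffices to take $F_0=\theta+\Delta_k$, where (10) applies. ∎

### A.3 The search

**Lemma 3.** *Suppose every sweep satisfies $\mathbb P(R<\tau_1)\le p$, where $2ep/\eta\le1/2$. Let $\tau_2\in[0,L]\cup\{\infty\}$, and suppose every sweep of a block containing $\tau_2$ satisfies $\mathbb P(R>\tau_2)\le p'<1/2$. Then the output $\hat\tau$ satisfies*

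$$\mathbb P(\hat\tau<\tau_1)\le2(2ep/\eta)^{c+1},\qquad \mathbb P(\hat\tau>\tau_2)\le\frac{p'}{1-p'} .$$

*Proof.* Suppose the search stops in block $i$ with counter $s$ and output $\hat\tau<\tau_1$. A passed block that used $k$ extra pairs contains at least $k$ finite alarms, all at most $\hat\tau$. If the final block used $k$ extra pairs, it contains at least $k+1$ alarms that are at most $\hat\tau$. Thus at least $j=s+1$ of the $i+2s$ sweeps gave an alarm below $\tau_1$.

The stopping rule gives $j>\eta i+c$. Hence $j\ge c+1$ and $i+2s\le2j/\eta$. Given the past, each sweep gives such an alarm with probability at most $p$. A union bound yields

$$\mathbb P(\hat\tau<\tau_1)\le\sum_{j\ge c+1}\binom{\lfloor2j/\eta\rfloor}{j}p^j\le\sum_{j\ge c+1}(2ep/\eta)^j\le2(2ep/\eta)^{c+1}.$$

Now suppose $\hat\tau>\tau_2$, and fix a block containing $\tau_2$. The search visited that block, and at some time a majority of its alarms exceeded $\tau_2$. A random walk that steps up with probability at most $p'$, and otherwise down, ever reaches $+1$ with probability at most $p'/(1-p')$. ∎

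### A.4 Coverage, resolution and cost

Recall that $\Delta_1+\Delta_2=\epsilon$. Lemma 2 allows Lemma 3 to be applied with the following values.

| Search | $\tau_1$ | $p$ | $\tau_2$ | $p'$ |
|---|---|---|---|---|
| Lower | $\tau(q-\epsilon)$ | $p_2$ | $\tau(q)$ | $p_1$ |
| Upper, A | $\tau(q)$ | $p_1$ | $\tau(q+\epsilon)$ | $p_2$ |
| Upper, B | $\tau(q)$ | $p_2$ | $\tau(q+\epsilon)$ | $p_1$ |

In setting A, we have $12p_1/\eta\le\alpha$ and $12p_2/\eta\le\beta$, so the hypotheses of Lemma 3 hold. Coverage fails with probability at most $2p_1+4ep_1/\eta\le12p_1/\eta\le\alpha$. The same calculation with $p_2$ gives (3).

In setting B, we have $2ep_2/\eta\le e^{-\ell_2/2}\le1/2$ and $(c+1)\ell_2/2\ge\ell$. The four errors together have probability at most $4e^{-\ell}+4p_1\le\alpha\le\beta$.

Truncation at $L$ preserves all these inequalities, so the procedure is certified.

A sweep with two-stage probes uses at most

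$$m\big(3(M+J)+\kappa\big)\le(1+\eta)\,m^2(M+J)\,q(1-q)+m(M+J)(3+\epsilon/\eta)$$

trajectories, where we used $M+J\ge\ell/\epsilon$. We also have

$$M+J\le(1+h)\frac{2+T}h,\qquad \frac1{\sqrt{2\epsilon}}\le m\le(1+C\eta+C\sqrt\epsilon)\frac{\sqrt{h\ell}}\epsilon .$$

One sweep therefore costs at most

$$\Big(1+C\eta+\frac{C\sqrt\epsilon}{\eta q}\Big)(2+T)\,\frac{q(1-q)\ell}{\epsilon^2}.$$

The two searches together use at most $(1+4\eta)I+4c$ sweeps. Since $I(2+T)\le2+(1+2\eta)L$ and $T\le1/\eta$, we obtain (5).

With plain probes, setting B and $\eta=1/10$, we have $n_0=O(q/\epsilon)$, $M+J=O(\ell/\epsilon)$ and $\ell=O(\log(1/\alpha))$. There are $O(L)$ sweeps, which gives the last claim. ∎

## Appendix B: Proof of Theorem 3

### B.1 Random basins

Fix a certified procedure with finite cost $S$. Choose $a<q-\epsilon$ and $\delta>q-a$, close enough to $q-\epsilon$ and $\epsilon$ that $a>0$ and $a+2\delta<1-a$. This is possible because $q<1/2$.

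Divide the outer ball into $k$ concentric cells of equal measure. The outer boundary of cell $j$ has coordinate $w_j=L+\log(j/k)$. The innermost cell lies in the basin. Given a piecewise continuous function $g:(-\infty,L]\to[0,2\delta]$, let the other cells fail independently, with labels

$$\xi_j\sim\mathrm{Bernoulli}\big(a+g(w_j)\big).$$

Write $\mathbb P_g$ for the resulting law. By the law of large numbers and the Lipschitz property, as $k\to\infty$,

$$F(u)\longrightarrow a+\int_{-\infty}^ue^{w-u}g(w)\,dw \tag{12}$$

in probability, uniformly on $[0,L]$.

Let $G=\{\hat b^-=L\}$. For $g=0$, we have $b(q-\epsilon)=L$ with probability tending to one. If the limit in (12) exceeds $q$ somewhere, then $b(q)<L$ with probability tending to one. For such $g$, conditions (3) and (2) give

$$\mathbb P_0(G)\ge1-\beta-o(1),\qquad \mathbb P_g(G)\le\alpha+o(1). \tag{13}$$

Each trajectory reads at most one label.

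### B.2 Adaptive procedures

Let $N_j$ be the probability under $\mathbb P_0$ that label $j$ is read, so that $\sum_jN_j\le S$. The chain rule for relative entropy and data processing, as in [15, Lemma 1], give

$$\sum_jN_j\operatorname{kl}\big(a,a+g(w_j)\big)\ge\operatorname{kl}\big(\mathbb P_0(G),\mathbb P_g(G)\big). \tag{14}$$

For $0\le\gamma\le2\delta$,

$$\operatorname{kl}(a,a+\gamma)=\int_a^{a+\gamma}\frac{p-a}{p(1-p)}\,dp\le\frac{\gamma^2}{2a(1-a)}. \tag{15}$$

For $s\in[0,L]$, define

$$g_s(w)=\begin{cases}\delta e^{-s},&w\le0,\\ 2\delta e^{w-s},&0<w\le s,\\ 0,&w>s.\end{cases}$$

At $u=s$, the limit in (12) is $a+\delta e^{-2s}+\delta(1-e^{-2s})=a+\delta>q$. So (13) applies to each $g_s$.

Let $\pi$ be the measure on $[0,L]$ with density $1/2$, an atom of mass $3/4$ at $0$, and an atom of mass $1/4$ at $L$. Its total mass is $1+L/2$. For $w\le0$,

$$\int g_s(w)^2\,\pi(ds)=\delta^2\Big(\frac34+\frac{1-e^{-2L}}4+\frac{e^{-2L}}4\Big)=\delta^2.$$

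For $0<w\le L$,

$$\int g_s(w)^2\,\pi(ds)=4\delta^2\Big(\frac{1-e^{-2(L-w)}}4+\frac{e^{-2(L-w)}}4\Big)=\delta^2.$$

Every cell therefore contributes equally after averaging over $s$. Integrate (14) against $\pi$, use (15), and let $k\to\infty$. By (13) and Fatou's lemma,

$$\frac{S\delta^2}{2a(1-a)}\ge(1+L/2)\operatorname{kl}(1-\beta,\alpha).$$

Letting $a\to q-\epsilon$ and $\delta\to\epsilon$ proves (6).

### B.3 Non-adaptive procedures

Put $n=\lfloor L\rfloor$. For $1\le i\le n$, let $g_i=2\delta$ on $(i-1,i]$ and $g_i=0$ elsewhere. At $u=i$, the limit in (12) is $a+2\delta(1-e^{-1})>q$, so (13) applies.

Condition on the chosen states. Let $H_i$ be the number of labels read with $w_j\in(i-1,i]$, and let $\Lambda_i$ be their likelihood ratio under $g_i$ against $0$. Under $\mathbb P_0$, the $\Lambda_i$ are conditionally independent, with mean one and second moment

$$\Big(1+\frac{4\delta^2}{a(1-a)}\Big)^{H_i}.$$

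The expected fraction of indices with $H_i>4S/n$ is at most $1/4$. Replace $\Lambda_i$ by $1$ at those indices, and let $\bar\Lambda$ be the average of the resulting $n$ variables. Then $\mathbb E_0\bar\Lambda=1$ and

$$\operatorname{Var}_0\bar\Lambda\le\frac1n\exp\frac{16\delta^2S}{na(1-a)}.$$

Moreover,

$$\frac1n\sum_i\mathbb P_{g_i}(G)\ge\mathbb E_0[\bar\Lambda\mathbf 1_G]-\frac14\ge\mathbb P_0(G)-\frac12\sqrt{\operatorname{Var}_0\bar\Lambda}-\frac14 .$$

Since $\alpha,\beta\le1/4$, (13) forces $\operatorname{Var}_0\bar\Lambda\ge1/4-o(1)$. Thus

$$S\ge \frac{a(1-a)\,n\log(n/4)}{16\delta^2},$$

and (7) follows in the limit.

### B.4 Smooth flows

Let the perturbation slice be $\mathbb R^N\times\{(0,0)\}$, and let $d_1$ be the radius of the innermost cell. For $j\ge2$, choose a smooth function $\phi_j\ge0$ supported in the interior of the radial range of cell $j$. Require $\phi_j\ge3$ on all but a fraction $1/k$ of that cell, and put $\phi=\sum_j\xi_j\phi_j$.

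Let $\chi$ be smooth with values in $[0,1]$, equal to $0$ on $[0,d_1/4]$ and to $1$ on $[d_1/2,\infty)$. Consider

$$\dot x=-x,\qquad \dot y=|x|^2-y,\qquad \dot z=z(z-1)(2-z)+\chi(|x|)\,\phi(H),$$

where $H=(y+|x|^2)/|x|$ and the last term is zero near $x=0$. The field is smooth and the origin is a hyperbolic sink. The quantity $H$ is conserved, and it equals $|x|$ on the slice.

Start from $(x,0,0)$. If $\phi(|x|)=0$, the trajectory converges to the origin. If $\phi(|x|)\ge3$, then $\chi=1$ for a time of at least $\log2$. During that time $\dot z\ge5/2$ whenever $0\le z\le1$. So $z$ passes $1$ and never returns.

The failing fractions therefore differ from those in B.1 by $O(1/k)$, and (12) still holds. Since $H$ is conserved, any trajectory in $\mathbb R^{N+2}$, together with the field along it, depends on at most one label. That label is determined by the initial state. The arguments of B.2 and B.3 apply unchanged. ∎
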